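\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

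\title[On the Miyawaki type lift for $GSpin(2,10)$]{A short proof of the Miyawaki type lift for $GSpin(2,10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By restricting their Ikeda type lift for $E_{7,3}$, Kim and Yamauchi attached a holomorphic cusp form on $GSpin(2,10)$ to a pair of elliptic eigenforms of weights $2k$ and $2k+8$. Assuming a functorial transfer to $GL_{12}$, they showed that it is a Hecke eigenform and found its Satake parameters. We give a short proof of their theorem which does not need that assumption. It rests on the uniqueness of the $E_8$ lattice and on the elementary divisor theorem for $2\times 2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

Explicit holomorphic cusp forms on groups of higher rank are hard to come by. One way to obtain them is to restrict a known form to a product of two smaller domains and to pair it with a cusp form on one factor. Ikeda \cite{Ik1} applied this to the Siegel cusp forms he had constructed in \cite{Ik}, and obtained what are now called Miyawaki lifts. The modularity of such a lift is easy to see. The work lies in finding its Hecke eigenvalues.

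This paper concerns the exceptional analogue, due to Kim and Yamauchi \cite{KY2}. Let $\fT$ and $\fT_2$ be the tube domains of $G=E_{7,3}$ and $G'=GSpin(2,10)$, and let $\HH$ be the upper half plane. For $Z\in\fT_2$ and $\tau\in\HH$ we write $Z\oplus\tau=\smat{Z}{0}{0}{\tau}\in\fT$. Fix $k\ge 6$ and put $\kappa=2k+8$. Let $f\in S_{2k}(SL_2(\Z))$ and $h\in S_{\kappa}(SL_2(\Z))$ be normalized Hecke eigenforms, with cuspidal representations $\pi_f$, $\pi_h$ and Satake parameters $\{\alpha_p^{\pm1}\}$, $\{\beta_p^{\pm1}\}$. The Ikeda type lift $F_f$ of \cite{KY1} is a cusp form of weight $\kappa$ on $\fT$, and the Miyawaki type lift is
\begin{equation}\label{integral}
\cF_{f,h}(Z)=\int_{SL_2(\Z)\backslash\HH}F_f(Z\oplus\tau)\,\overline{h(\tau)}\,({\rm Im}\,\tau)^{\kappa-2}\,d\tau .
\end{equation}
Write $\A$ for the adeles of $\Q$. As in \cite{KY2}, a \emph{transfer} of an everywhere unramified cuspidal representation of $G'(\A)$ means an everywhere unramified automorphic representation of $GL_{12}(\A)$ with the same Satake parameters under $GSO_{12}(\C)\subset GL_{12}(\C)$.

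\begin{theorem}\label{main}
Suppose that $\cF_{f,h}\neq0$.
\begin{enumerate}
\item $\cF_{f,h}$ is a Hecke eigenform. It generates an irreducible cuspidal representation $\Pi_{f,h}$ of $G'(\A)$ which has trivial central character and is unramified at all primes.
\item At each prime $p$, the Satake parameter of $\Pi_{f,h}$ is
$$\{(\beta_p\alpha_p)^{\pm1},\ (\beta_p\alpha_p^{-1})^{\pm1},\ 1,\ 1,\ p^{\pm1},\ p^{\pm2},\ p^{\pm3}\}.$$
\item The standard $L$-function, of degree $12$, is
$$L(s,\Pi_{f,h})=L(s,\pi_f\times\pi_h)\,\zeta(s)^2\prod_{i=1}^3\zeta(s+i)\zeta(s-i).$$
\item The isobaric sum $(\pi_f\boxtimes\pi_h)\boxplus1_{GL_7}\boxplus1$ is a transfer of $\Pi_{f,h}$ to $GL_{12}(\A)$, and it is the only isobaric one. Here $1_{GL_7}$ denotes the trivial representation.
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{KY2}, where the existence of the functorial transfer from $PGSpin(2,10)$ to $GL_{12}$ is a further hypothesis. The proof there adapts the local method of \cite{Ik1}. It begins with a computer-assisted study of double cosets in $E_7(\Q_p)$ and of their stabilizers. This leaves two families of candidates for the Satake parameter, involving an unknown sign and an unknown $b_p\in\C^\times$. The right candidate is then singled out by means of the assumed transfer, Arthur's results, the spherical unitary dual of $GL_N(\Q_p)$, and properties of the exterior square lift for $GL_4$.

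We use none of these tools. Our argument has three steps.
\begin{enumerate}
\item[(a)] In the Fourier series of $F_f$, keep the weight $\kappa$ fixed and replace every $\alpha_p$ by $p^{(l-9)/2}$, where $l\ge20$ is even. The restriction of the new series to $\fT_2\times\HH$ is a sum over isotropic pairs of vectors in the quadratic space of signature $(2,10)$. Its coefficients are invariant under both modular groups, and we never need their values.
\item[(b)] On \emph{any} invariant function of isotropic pairs, each Hecke operator of $SO(2,10)$ acts as a certain Hecke operator of $GL_2$ (Lemma \ref{commutation}).
\item[(c)] The resulting identity between Fourier coefficients is an identity of Laurent polynomials in the parameters. Since it holds for all $l$, it holds at $(\alpha_p)_p$.
\end{enumerate}

The interpolation principle in (c) is Ikeda's \cite{Ik}. The closest earlier work in method is that of Hayashida \cite{Ha}, who reproved Ikeda's theorem on lifts of two elliptic forms by interpolating generalized Maass relations for Siegel Eisenstein series. Hecke symmetries of diagonal restrictions, which go back to the pullback formula \cite{Ga}, were studied by Heim \cite{He} for Eisenstein series and by Garrett and Heim \cite{GH} for Ikeda lifts. All of these papers treat symplectic groups. Step (b) is a commutation relation in the style of Eichler and Zharkovskaya, proved with Gelfand's transposition trick. It uses the constant term of a Hecke operator at a one-dimensional cusp, which also appears in the work of M\"uller and Scheithauer \cite{MS} on orthogonal Eisenstein series.

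\begin{remark}
The series in (a) is not the Eisenstein series $E_l$, and we do not need it to be modular. A Fourier coefficient of $E_l(Z\oplus\tau)$ is a sum over indices $T$ of different determinants, singular ones included. It depends on $l$ through the weight as well as through the parameters, so (c) does not apply to it directly. Fixing the weight removes this difficulty.
\end{remark}

\begin{remark}
The unknown $b_p$ of \cite{KY2} belongs to the factor $SO(8)$ of a Levi subgroup of $SO(2,10)$. In our proof, the global input which determines this part of the parameter is that the $E_8$ lattice has class number one.
\end{remark}

Section \ref{prelim} fixes notation and describes the Hecke operators. Step (a) occupies Sections \ref{ikeda} and \ref{restriction}, and steps (b) and (c) are carried out in Section \ref{csp}. The theorem is deduced in Section \ref{proof}. Section \ref{nonvanishing} recalls that its remaining hypothesis is known to hold.

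\section{Preliminaries}\label{prelim}

We write $\ee(z)=\exp(2\pi\sqrt{-1}z)$ and $\G_1=SL_2(\Z)$, and we put $j(\delta,\tau)=c\tau+d$ for $\delta=\smat abcd\in\G_1$.

\subsection{Cayley numbers and tube domains}
Let $\fC$ be the Cayley division algebra over $\Q$, with trace $\tr$ and norm $N$, and let $\fo$ be the order of integral Cayley numbers (see \cite[Section 2]{KY1}). The lattice $(\fo,N)$ is $E_8$, the only positive definite even unimodular lattice of rank $8$.

Let $\fJ(\Z)$ and $\fJ_2(\Z)$ be the lattices of Hermitian matrices over $\fo$ of sizes $3$ and $2$. We write $\fJ(R)$, $\fJ_2(R)$ for their scalar extensions and $(X,Y)$ for the trace form. The domains $\fT\subset\fJ(\C)$ and $\fT_2\subset\fJ_2(\C)$ consist of the elements with positive definite imaginary part. The determinants are $\det\smat{a}{x}{\bar x}{b}=ab-N(x)$ and
$$\det\begin{pmatrix}a&x&y\\ \bar x&b&z\\ \bar y&\bar z&c\end{pmatrix}=abc-aN(z)-bN(y)-cN(x)+\tr((xz)\bar y).$$
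For $X,Y\in\fJ_2(\C)$ put $\langle X,Y\rangle=\det(X+Y)-\det X-\det Y$. If $w={}^t(y,z)$, then $w\,{}^t\bar w=\smat{N(y)}{y\bar z}{z\bar y}{N(z)}$. Since $\tr((xz)\bar y)=\tr(x(z\bar y))$ and $N$ is multiplicative,
\begin{equation}\label{det}
\det\begin{pmatrix}Z&w\\ {}^t\bar w&c\end{pmatrix}=c\det Z-\langle Z,w\,{}^t\bar w\rangle,\qquad \det(w\,{}^t\bar w)=0 .
\end{equation}

\subsection{The orthogonal group}
Put $L=\Z e_1\oplus\fJ_2(\Z)\oplus\Z e_1'$ and $V=L\otimes\Q$, with the quadratic form
$$q(ae_1+X+be_1')=ab+\det X.$$
Its bilinear form extends $\langle\ ,\ \rangle$ and is denoted in the same way. With $e_2=\diag(1,0)$ and $e_2'=\diag(0,1)$, the lattice $L$ is the orthogonal sum of the two hyperbolic planes $\Z e_i+\Z e_i'$ and of $(\fo,-N)$. Thus $L$ is even unimodular of signature $(2,10)$, and $G'=GSpin(V)$. We work with $H=G'/GL_1=SO(V)$, which splits at every prime. Let $H(\R)^0$ be the identity component of $H(\R)$, and put
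$$K_p=SO(L\otimes\Z_p),\qquad K=\prod_pK_p,\qquad \G_2=SO(L)\cap H(\R)^0 .$$

For $Z\in\fT_2$ let $\widetilde Z=-\det(Z)e_1+Z+e_1'\in V\otimes\C$. The action of $H(\R)^0$ on $\fT_2$ and its automorphy factor are defined by
\begin{equation}\label{action}
g\widetilde Z=j(g,Z)\,\widetilde{gZ},\qquad j(g,Z)=\langle g\widetilde Z,e_1\rangle .
\end{equation}
For $B\in\fJ_2(\Q)$, the Eichler transvection
$$p_B:\quad e_1\mapsto e_1,\qquad X\mapsto X-\langle X,B\rangle e_1,\qquad e_1'\mapsto e_1'+B-\det(B)e_1$$
acts by $Z\mapsto Z+B$, with $j=1$. The product $\iota\in\G_2$ of the reflections in $e_1+e_1'$ and $e_2+e_2'$ acts by $Z\mapsto-Z^{-1}$, with $j=\det Z$. The conjugates $\iota p_B\iota^{-1}$ are the Eichler transvections attached to $e_1'$. Hence \cite[Proposition 3.4]{GHS}, applied to $L$, says that
\begin{equation}\label{generators}
\G_2\ \text{is generated by the elements $p_B$ and $\iota p_B\iota^{-1}$ with $B\in\fJ_2(\Z)$.}
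\end{equation}

Let $I=\Q e_1+\Q e_2$, and let $P\subset H$ be the stabilizer of the flag $\Q e_1\subset I$. It has the Levi factor $GL_1\times GL_1\times SO(\fC,N)$. An element of $P(\Q)$ acts on $I$ by an upper triangular matrix. Let $P^+$ be the subgroup on which this matrix has positive diagonal entries; then $P^+\subset H(\R)^0$.

\begin{lemma}\label{class}
\begin{enumerate}
\item $H(\A_f)=P^+K$ and $H(\A)=H(\Q)H(\R)^0K$.
\item Every totally isotropic subspace of $V$ is moved into $I$ by some element of $\G_2$.
\item Every $\delta\in\G_1$ is the matrix on $I$ of some element of $\G_2$ preserving $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Iwasawa decomposition gives $H(\A_f)=P(\A_f)K$. We have $\A_f^\times=\Q_{>0}\widehat\Z^\times$, and the unipotent radical of $P$ satisfies strong approximation. The group $SO(\fo,N)$ has class number one, because $E_8$ is alone in its genus and admits a reflection. Therefore $H(\A_f)=P^+K$. The element $\epsilon\in SO(L)$ which negates $e_1,e_1'$ and fixes $\fJ_2(\Z)$ represents the other component of $H(\R)$. This proves (1).

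By Witt's theorem, a totally isotropic subspace lies in $gI$ for some rational $g\in O(V)$. Both $\epsilon$ and the reflections in vectors of $\fC$ preserve $I$, so we may take $g\in H(\Q)\cap H(\R)^0$. By (1) we have $g^{-1}\in P^+\G_2$, and (2) follows.

For (3), let $\delta$ act on $I$, let ${}^t\delta^{-1}$ act on $\Q e_1'+\Q e_2'$, and fix $\fC$ pointwise.
\end{proof}

\subsection{Modular forms and Hecke operators}\label{hecke}
Put $(F|g)(Z)=j(g,Z)^{-\kappa}F(gZ)$. A cusp form of weight $\kappa$ on $\fT_2$ is a holomorphic function with $F|\gamma=F$ for all $\gamma\in\G_2$, whose Fourier expansion has only positive definite indices. By Lemma \ref{class} there are no other cusps to consider, and
$$\varphi_F(\gamma g_\infty u)=(F|g_\infty)(\sqrt{-1}\,1_2),\qquad \gamma\in H(\Q),\ g_\infty\in H(\R)^0,\ u\in K,$$
defines a cuspidal automorphic form on $H(\A)$.

Let $t=K_pgK_p$ be a double coset in $H(\Q_p)$. Using Lemma \ref{class}(1), we fix elements $b_i\in P^+$ with $KgK=\coprod_ib_iK$. Since $\varphi_F(g_\infty b_{i,f})=\varphi_F(b_{i,\infty}^{-1}g_\infty)$, the action of $t$ on $\varphi_F$ corresponds to
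\begin{equation}\label{t}
tF=\sum_iF|b_i^{-1}.
\end{equation}
We take this formula as the definition of $tF$ for an arbitrary function $F$ on $\fT_2$.

Let $A_i$ be the matrix of $b_i$ on $I$. As $b_i\in K_{p'}$ for all primes $p'\ne p$, it lies in $GL_2(\Z[1/p])$, with diagonal entries of the form $p^{m_i},p^{n_i}$. Put
\begin{equation}\label{satake}
\hat t(y_1,y_2)=\sum_i(p^{-5}y_1)^{m_i}(p^{-4}y_2)^{n_i}.
\end{equation}
The square root of the modulus character of $P(\Q_p)$ is $|a_1|^5|a_2|^4$, where $a_1,a_2$ are the diagonal entries on $I$. So $\hat t(y_1,y_2)$ is the eigenvalue of $t$ on the spherical vector of the normalized induction ${\rm Ind}_{P(\Q_p)}^{H(\Q_p)}(\chi_1\otimes\chi_2\otimes1)$, where $\chi_j$ is unramified and $\chi_j(p)=y_j$. The trivial representation of the split group $SO_8(\Q_p)$ has parameter $\{1,1,p^{\pm1},p^{\pm2},p^{\pm3}\}$. Hence, under the Satake isomorphism \cite{Ca}, the system of eigenvalues $t\mapsto\hat t(y_1,y_2)$ corresponds to
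\begin{equation}\label{parameter}
\{y_1^{\pm1},\ y_2^{\pm1},\ 1,\ 1,\ p^{\pm1},\ p^{\pm2},\ p^{\pm3}\}.
\end{equation}

Finally, for a function $\phi$ on $\HH$ and $D=\smat ab0d$ with $a,d>0$, put $(\phi|D)(\tau)=(a/d)^{\kappa/2}\phi(D\tau)$. We normalize the elliptic Hecke operator as
$$T_p\phi=p^{-1/2}\sum_{D\in\mathcal D_p}\phi|D,\qquad \mathcal D_p=\left\{\smat p001\right\}\cup\left\{\smat 1b0p : 0\le b<p\right\},$$
so that $T_ph=(\beta_p+\beta_p^{-1})h$.

\section{Eisenstein series and the Ikeda type lift for $E_{7,3}$}\label{ikeda}

We recall some facts from Baily \cite{B}; see also \cite[Sections 3, 5 and 6]{KY1}. The group $\G=G(\Z)$ acts on $\fT$ with an automorphy factor $j(\sigma,W)$. It contains the translations by $\fJ(\Z)$, with $j=1$, and the inversion $W\mapsto-W^{-1}$, with $j=\det W$. Let $\cJ$ be the set of functions $\pm j(\sigma,\cdot)$ for $\sigma\in\G$. For even $l\ge20$, the Siegel Eisenstein series
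$$E_l(W)=\frac12\sum_{J\in\cJ}J(W)^{-l}$$
converges absolutely and locally uniformly.

By the Bruhat decomposition for the Siegel parabolic subgroup, each $J\in\cJ$ is a rational multiple of a leading principal minor of $mW+X$, of size $0$, $1$, $2$ or $3$. Here $X\in\fJ(\Q)$, and $m$ is a rational linear automorphism of the positive cone, which preserves $\det$ up to a scalar. Thus $J$ is of one of two types:
\begin{enumerate}
\item[(i)] $J(W)=c\det(W+X)$ with $c\in\Q^\times$ and $X\in\fJ(\Q)$;
\item[(ii)] $J$ has degree at most $2$, and is constant in the direction of a nonzero positive semidefinite element of $\fJ(\R)$, namely $m^{-1}\diag(0,0,1)$.
\end{enumerate}
Let $c(J)$ be the coefficient in $J$ of the product of the three diagonal entries of $W$. It is $c$ for type (i) and $0$ for type (ii).

We also need the Lipschitz formula used in \cite{B}. For each integer $\lambda\ge20$ there is a constant $\gamma_\lambda\ne0$ such that
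\begin{equation}\label{lipschitz}
\sum_{B\in\fJ(\Z)}\det(W+B)^{-\lambda}=\gamma_\lambda\sum_{T>0}\det(T)^{\lambda-9}\,\ee((T,W)),
\end{equation}
and both sides converge absolutely and locally uniformly. Here and below, $T$ runs over the positive definite elements of $\fJ(\Z)$.

By Karel's theorem \cite{Ka}, in the form recalled in \cite[Section 1]{KY1}, the Fourier coefficient of $E_l$ at $T>0$ is
\begin{equation}\label{karel}
a_l(T)=C_l\det(T)^{(l-9)/2}\prod_{p\mid\det T}\widetilde f^{\,p}_T(p^{(l-9)/2}),
\end{equation}
where $C_l\neq0$ and the $\widetilde f^{\,p}_T$ are Laurent polynomials independent of $l$. For any family $\eta=(\eta_p)_p$ of nonzero complex numbers, consider the formal series
\begin{equation}\label{family}
F_\eta(W)=\sum_{T>0}\det(T)^{(\kappa-9)/2}\prod_{p\mid\det T}\widetilde f^{\,p}_T(\eta_p)\ \ee((T,W)).
\end{equation}
The Ikeda type lift $F_f$ is by definition $F_\eta$ for $\eta=(\alpha_p)_p$. The only property of it that we quote is its modularity.

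\begin{theorem}[{\cite[Theorem 1.1]{KY1}}]\label{KY}
The series $F_f$ is a cusp form of weight $\kappa$ for $\G$.
\end{theorem}

For even $l\ge20$ put $\eta(l)=(p^{(l-9)/2})_p$. At these parameters, the series \eqref{family} can be summed.

\begin{lemma}\label{sum}
For each even $l\ge20$ there is a constant $C$ such that
$$F_{\eta(l)}(W)=C\sum_{J\in\cJ,\ c(J)\ne0}c(J)^{(\kappa-l)/2}J(W)^{-(\kappa+l)/2},$$
and both series converge absolutely on $\fT$.
\end{lemma}

\begin{proof}
The lattice $\fJ(\Z)$ acts freely by translation on the elements of type (i). Choose representatives $c_\nu\det(W+X_\nu)$ for the orbits, with the $X_\nu$ in a bounded set. The absolute convergence of $E_l$ gives $\sum_\nu|c_\nu|^{-l}<\infty$. Put $s_l(T)=\sum_\nu c_\nu^{-l}\ee((T,X_\nu))$. For every integer $\lambda\ge20$, formula \eqref{lipschitz} yields
\begin{equation}\label{twoexponents}
\sum_{c(J)\neq0}c(J)^{\lambda-l}J(W)^{-\lambda}=\gamma_\lambda\sum_{T>0}\det(T)^{\lambda-9}s_l(T)\,\ee((T,W)),
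\end{equation}
with absolute convergence on both sides.

First take $\lambda=l$. The left side is then $2E_l$ with the terms of type (ii) removed. The sum over one $\fJ(\Z)$-orbit of such terms is constant in the direction of some positive semidefinite $Y\ne0$. Its Fourier indices are therefore orthogonal to $Y$, and none of them is positive definite. It follows that
$$\gamma_l\det(T)^{l-9}s_l(T)=2a_l(T)\qquad(T>0).$$

Now take $\lambda=(\kappa+l)/2$. The coefficient of $\ee((T,W))$ in \eqref{twoexponents} becomes $2\gamma_\lambda\gamma_l^{-1}\det(T)^{(\kappa-l)/2}a_l(T)$. By \eqref{karel}, this is $2\gamma_\lambda\gamma_l^{-1}C_l$ times the corresponding coefficient of $F_{\eta(l)}$.
\end{proof}

\section{Restriction to $\fT_2\times\HH$}\label{restriction}

\begin{lemma}\label{lift}
For each $(\gamma,\delta)\in\G_2\times\G_1$ there is $\sigma\in\G$ such that
$$\sigma(Z\oplus\tau)=\gamma Z\oplus\delta\tau,\qquad j(\sigma,Z\oplus\tau)=j(\gamma,Z)j(\delta,\tau)$$
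for all $(Z,\tau)\in\fT_2\times\HH$.
\end{lemma}

\begin{proof}
By the cocycle relation, the pairs for which $\sigma$ exists form a subgroup. The translations of $\fT$ show that it contains $(p_B,1)$ for $B\in\fJ_2(\Z)$ and $(1,\smat1101)$. The inversion shows that it contains $(\iota,\smat0{-1}10)$. Conjugating by this last pair gives $(\iota p_B\iota^{-1},1)$ and $(1,\smat10{-1}1)$. By \eqref{generators}, the subgroup is all of $\G_2\times\G_1$.
\end{proof}

Let $\cV$ be the set of pairs $\bv=(v_1,v_2)\in V^2$ which span a totally isotropic subspace, of any dimension. The group $H(\Q)$ acts on $\cV$ on the left. Viewing $\bv$ as a row, we let rational $2\times2$ matrices act on the right. A function on $\cV$ is called \emph{invariant} if it is invariant under both $\G_2$ and $\G_1$. Put
$$\bv[Z,\tau]=\langle\tau v_1+v_2,\widetilde Z\rangle,\qquad c(\bv)=-\langle v_1,e_1\rangle .$$
The polynomial $\bv[Z,\tau]$ determines $\bv$, and its cubic part is $c(\bv)\,\tau\det Z$. Define
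$$r(\bv)=\#\{J\in\cJ:\ J(Z\oplus\tau)=\bv[Z,\tau]\ \text{for all $Z$ and $\tau$}\}.$$
This number is finite, because $E_l$ converges absolutely on $\fT_2\times\HH$.

\begin{lemma}\label{pairs}
The function $r$ is invariant. For each even $l\ge20$, there is an absolutely convergent expansion
$$F_{\eta(l)}(Z\oplus\tau)=C\sum_{\bv\in\cV,\ c(\bv)\neq0}r(\bv)\Psi_\bv(Z,\tau),$$
where $\Psi_\bv(Z,\tau)=c(\bv)^{(\kappa-l)/2}\,\bv[Z,\tau]^{-(\kappa+l)/2}$ and the terms with $r(\bv)=0$ are omitted.
\end{lemma}

\begin{proof}
Let $\gamma,\delta,\sigma$ be as in Lemma \ref{lift}. By \eqref{action},
$$j(\gamma,Z)j(\delta,\tau)\,\bv[\gamma Z,\delta\tau]=(\gamma^{-1}\bv\delta)[Z,\tau].$$
Hence the permutation $J(W)\mapsto j(\sigma,W)J(\sigma W)$ of $\cJ$ carries the set counted by $r(\bv)$ onto the set counted by $r(\gamma^{-1}\bv\delta)$. So $r$ is invariant.

Next let $J(W)=c\det(W+X)$ be of type (i), and write $X=\smat{B}{w}{{}^t\bar w}{a}$. By \eqref{det},
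$$J(Z\oplus\tau)=-c\,\big\langle\tau e_1'+(ae_1'+w\,{}^t\bar w),\ p_B\widetilde Z\big\rangle .$$
The vectors $e_1'$ and $w\,{}^t\bar w$ are isotropic and orthogonal to each other. Therefore $J(Z\oplus\tau)=\bv[Z,\tau]$ with
$$\bv=-c\,p_B^{-1}(e_1',\ ae_1'+w\,{}^t\bar w)\in\cV .$$
Moreover $c(J)=c(\bv)$ whenever $J\in\cJ$ restricts to $\bv[Z,\tau]$. The expansion now follows by collecting terms in Lemma \ref{sum}.
\end{proof}

\section{Computation of Hecke eigenvalues}\label{csp}

Fix a prime $p$ and a double coset $t$, with $b_i$ and $A_i$ as in Section \ref{hecke}. Let $\mathcal H$ be the classical Hecke algebra of the pair $(\G_1,GL_2^+(\Z[1/p]))$. Its elements are the finite formal sums $\theta=\sum_A\mu_A\,A\G_1$ that are invariant under left multiplication by $\G_1$. By \cite[Theorem 3.20]{Sh},
$$\mathcal H=\C[\sT,\sR^{\pm1}],$$
where $\sR=(p1_2)\G_1$ and $\sT$ is the sum of all cosets of integral matrices of determinant $p$. We use two sets of representatives:
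$$\sT=\smat100p\G_1+\sum_{b=0}^{p-1}\smat pb01\G_1=\sum_{D\in\mathcal D_p}{}^tD\,\G_1 .$$
The algebra $\mathcal H$ acts on invariant functions $\rho$ on $\cV$ by $(\theta\rho)(\bv)=\sum_A\mu_A\,\rho(\bv\,{}^t\!A^{-1})$. In particular,
\begin{equation}\label{TR}
(\sT\rho)(\bv)=\sum_{D\in\mathcal D_p}\rho(\bv D^{-1}),\qquad(\sR\rho)(\bv)=\rho(p^{-1}\bv).
\end{equation}

\begin{lemma}\label{commutation}
The sum $\sum_iA_i\G_1$ belongs to $\mathcal H$. Write it as $Q_t(\sT,\sR)$. Then
\begin{enumerate}
\item $Q_t\big(p^{-4}(y_1+y_2),\ p^{-9}y_1y_2\big)=\hat t(y_1,y_2)$;
\item $\sum_i\rho(b_i^{-1}\bv)=\big(Q_t(\sT,\sR)\rho\big)(\bv)$ for every invariant function $\rho$ and every $\bv\in\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\G_2$ permutes the cosets $b_iK$, and hence the cosets $b_i\G_2$. Given $\delta\in\G_1$, choose $\gamma\in\G_2$ as in Lemma \ref{class}(3). If $\gamma b_i\G_2=b_j\G_2$, then $b_j^{-1}\gamma b_i$ preserves $I\cap L$. Its matrix $A_j^{-1}\delta A_i$ has positive determinant, so it lies in $\G_1$. This shows that $\sum_iA_i\G_1\in\mathcal H$.

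Every coset $A\G_1$ has an upper triangular representative with a uniquely determined diagonal $(p^m,p^n)$. Sending it to $(p^{-5}y_1)^m(p^{-4}y_2)^n$ defines a ring homomorphism on $\mathcal H$. The images of $\sT$, $\sR$ and $\sum_iA_i\G_1$ are $p^{-4}(y_1+y_2)$, $p^{-9}y_1y_2$ and $\hat t(y_1,y_2)$. This proves (1).

For (2), put $\bv_0=(e_1,e_2)$ and $\phi(M)=\rho(\bv_0M)$ for $M\in M_2(\Q)$. By Lemma \ref{class}(3), the function $\phi$ is invariant under $\G_1$ on both sides. By the elementary divisor theorem, every double coset $\G_1M\G_1$ contains a diagonal matrix. Hence
$$\phi({}^tM)=\phi(M)\qquad\text{for all }M\in M_2(\Q).$$
Both sides of (2) are invariant functions of $\bv$. By Lemma \ref{class}(2) we may therefore assume that $\bv=\bv_0M$, and then that $M$ is diagonal. In this case
$$\rho(b_i^{-1}\bv)=\phi(A_i^{-1}M)=\phi(M\,{}^t\!A_i^{-1})=\rho(\bv\,{}^t\!A_i^{-1}).$$
Summing over $i$ gives (2).
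\end{proof}

Only finitely many $T>0$ have prescribed diagonal blocks. So $\Phi_\eta(Z,\tau)=F_\eta(Z\oplus\tau)$ is a well-defined formal Fourier series, and each of its coefficients is a Laurent polynomial in finitely many of the $\eta_p$. We let $t$ act in the variable $Z$ and $T_p$ in the variable $\tau$. Both operators are finite linear combinations of invertible rational affine substitutions, so they act on formal Fourier series with rational indices.

\begin{prop}\label{key}
For every family $\eta$,
\begin{equation}\label{identity}
t\,\Phi_\eta=Q_t\big(p^{-4}\eta_p^{-1}T_p,\ p^{-9}\eta_p^{-2}\big)\,\Phi_\eta .
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\eta=\eta(l)$. If $b\in P^+$ and $be_1=ae_1$, then \eqref{action} gives
$$j(b^{-1},Z)=a,\qquad(b\bv)[Z,\tau]=a\,\bv[b^{-1}Z,\tau],\qquad c(b\bv)=a^{-1}c(\bv).$$
If $D\in\mathcal D_p$ has diagonal $(a,d)$, then $ad=p$ and
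$$(\bv D)[Z,\tau]=d\,\bv[Z,D\tau],\qquad c(\bv D)=a\,c(\bv).$$
Substituting in the definition of $\Psi_\bv$, we obtain
\begin{equation}\label{psi}
\Psi_{b\bv}=\Psi_\bv|b^{-1},\qquad\Psi_{\bv D}=p^{-l/2}\,\Psi_\bv|D,\qquad\Psi_{p\bv}=p^{-l}\,\Psi_\bv .
\end{equation}
For an invariant function $\rho$, put $\Theta(\rho)=\sum_{c(\bv)\neq0}\rho(\bv)\Psi_\bv$. If this series converges absolutely on $\fT_2\times\HH$, then \eqref{TR} and \eqref{psi} show that $\Theta(\sT\rho)$ and $\Theta(\sR^{\pm1}\rho)$ do as well, and that
$$\Theta(\sT\rho)=p^{(1-l)/2}\,T_p\Theta(\rho),\qquad\Theta(\sR^{\pm1}\rho)=p^{\mp l}\,\Theta(\rho).$$
Combining this with \eqref{t}, \eqref{psi} and Lemma \ref{commutation}(2), we get
\begin{align*}
t\,\Theta(r)&=\sum_{c(\bv)\ne0}\Big(\sum_ir(b_i^{-1}\bv)\Big)\Psi_\bv=\Theta\big(Q_t(\sT,\sR)r\big)\\
&=Q_t\big(p^{(1-l)/2}T_p,\ p^{-l}\big)\,\Theta(r).
\end{align*}
Here $p^{(1-l)/2}=p^{-4}\eta_p^{-1}$ and $p^{-l}=p^{-9}\eta_p^{-2}$, and $\Phi_\eta=C\,\Theta(r)$ by Lemma \ref{pairs}. Thus \eqref{identity} holds for $\eta=\eta(l)$.

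The operators $t$ and $T_p$ are taken in the fixed weight $\kappa$, so they do not depend on $l$ or on $\eta$. Consequently each Fourier coefficient of the difference of the two sides of \eqref{identity} is a fixed Laurent polynomial in finitely many components of $\eta$. We have shown that it vanishes at $\eta(l)$ for $l=20,22,\ldots$. The value of a monomial at $\eta(l)$ is $x^{(l-9)/2}$ for a positive rational number $x$, and by unique factorization distinct monomials give distinct $x$. These sequences are linearly independent, by Vandermonde's determinant. Hence the Laurent polynomial is zero.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By Theorem \ref{KY} and Lemma \ref{lift}, the function $F_f(Z\oplus\tau)$ is modular of weight $\kappa$ in each variable. It is cuspidal in each variable, since the diagonal blocks of any $T>0$ are positive definite. Expanding it in the orthogonal basis of normalized eigenforms $h'\in S_\kappa(\G_1)$ gives
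$$F_f(Z\oplus\tau)=\sum_{h'}\|h'\|^{-2}\,\cF_{f,h'}(Z)\,h'(\tau),$$
where $\|h'\|$ is the Petersson norm and each $\cF_{f,h'}$ is a cusp form for $\G_2$. Apply Proposition \ref{key} with $\eta=(\alpha_p)_p$ and compare the coefficients of $h$. By Lemma \ref{commutation}(1), for every $p$ and every $t$,
\begin{equation}\label{eigen}
\begin{aligned}
t\,\cF_{f,h}&=Q_t\big(p^{-4}\alpha_p^{-1}(\beta_p+\beta_p^{-1}),\ p^{-9}\alpha_p^{-2}\big)\,\cF_{f,h}\\
&=\hat t\big(\alpha_p^{-1}\beta_p,\ \alpha_p^{-1}\beta_p^{-1}\big)\,\cF_{f,h}.
\end{aligned}
\end{equation}
So $\cF_{f,h}$ is a Hecke eigenform.

The passage to representations is the usual one. The automorphic form $\varphi$ attached to $\cF_{f,h}\neq0$ generates a finite direct sum of irreducible cuspidal representations of $H(\A)$. In each summand, the component of $\varphi$ is holomorphic of weight $\kappa$ and is a $K$-fixed vector with the eigenvalues \eqref{eigen}. These conditions determine the summand up to isomorphism, and the vector in it up to a scalar. Hence $\varphi$ generates an irreducible representation. The center $\mu_2(\A)$ of $H(\A)$ acts trivially, since it is contained in $\mu_2(\Q)K$. Let $\Pi_{f,h}$ be the pullback of this representation under the surjection $G'(\A)\to H(\A)$. This proves (1).

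On dual groups, the pullback corresponds to the inclusion $SO_{12}(\C)\subset GSO_{12}(\C)$. So (2) follows from \eqref{eigen} and \eqref{parameter}, and (3) follows by forming the Euler product.

By Ramakrishnan \cite[Theorem M]{R}, there is an isobaric automorphic representation $\pi_f\boxtimes\pi_h$ of $GL_4(\A)$ which is unramified at each $p$, with parameter $\{(\beta_p\alpha_p)^{\pm1},(\beta_p\alpha_p^{-1})^{\pm1}\}$. The parameter of $1_{GL_7}$ is $\{1,p^{\pm1},p^{\pm2},p^{\pm3}\}$. In view of (2), the sum $(\pi_f\boxtimes\pi_h)\boxplus1_{GL_7}\boxplus1$ is a transfer of $\Pi_{f,h}$. An isobaric representation is determined by its Satake parameters at almost all primes \cite{JS}, and this completes the proof of (4). \qed

\section{Remark on the hypothesis $\cF_{f,h}\neq0$}\label{nonvanishing}

The non-vanishing of \eqref{integral} was left open in \cite{KY2}, and was later proved by Kim and Yamauchi in \cite[Theorem 2.1]{KY3}. They observed that the coefficient of $\ee((1_2,Z))$ in $F_f(Z\oplus\tau)$ is $f(\tau)$ times the theta series of $E_8\perp E_8$, which is the elliptic Eisenstein series of weight $8$. By Rankin's method, the Fourier coefficient of $\cF_{f,h}$ at $1_2$ is then a nonzero multiple of $L(4,\pi_f\times\pi_h)$. This value is an absolutely convergent Euler product, so it is not zero. Together with their result, Theorem \ref{main} shows that statements (1)--(4) hold unconditionally for every pair $(f,h)$.

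\end{document}
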